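\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{{\cal L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\begin{center}
{\bf Causal arcsin-electrodynamics and causal models\\ with prescribed Coulomb law and vacuum birefringence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The inverse problem for causal nonlinear electrodynamics is solved for subluminal optical data. Let the four indices of refraction of the vacuum in electric and in magnetic fields be prescribed as smooth functions that exceed one for all nonzero field strengths; one of them is equivalent to the Coulomb law. We prove that they belong to a causal model, defined for all values of $\bD$ and $\bB$, if and only if two relations hold at zero field. Causality is also reduced to an inequality that is preserved under composition with convex functions of slope at least one. It follows that every smooth convex weak-field Lagrangian coincides near the vacuum with a causal model in which all point dyons have finite energy. An explicit causal version of arcsin-electrodynamics is found for all values of its two parameters. It has the electrostatics and the Cotton--Mouton constant of the original, acausal model, and it admits monopoles and dyons of finite energy.
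\end{abstract}

\section{Introduction}

The self-energy of a point charge diverges in Maxwell's theory. Born and Infeld (BI) removed the divergence by making the field equations nonlinear \cite{BI}. Many later models combine this property with vacuum birefringence, which is absent in the BI theory but follows from the Heisenberg--Euler Lagrangian of QED \cite{HE}. Kruglov \cite{K} proposed the model
\begin{equation}
\cL=\frac1\beta\arcsin\Big(\beta S+\frac{\beta\gamma}{2}P^2\Big),\qquad
S=\frac{\bE^2-\bB^2}{2},\quad P=\bE\cdot\bB .
\label{old}
\end{equation}
He showed that a point charge has a bounded field and a finite energy, and that the Cotton--Mouton constant is $\gamma/2$. However, one index of refraction is less than one in any magnetic field (Eq.~(28) of \cite{K}), so the model is acausal. It is also undefined in a magnetic field with $\bB^2>2/\beta$.

Causality restrictions at $P=0$ were obtained by Shabad and Usov \cite{SU}. Necessary and sufficient conditions for general fields were found by Schellstede, Perlick and L\"ammerzahl \cite{SPL}, and many proposed models violate them \cite{RT1}. Russo and Townsend described all causal self-dual models in terms of one convex function \cite{RT2}; see also \cite{RT3}, \cite{KR}. The work closest to ours is that of Guzm\'an, Fathi and Villanueva \cite{GFV}. They classified the causal Lagrangians that depend only on $1-2S/T-P^2/T^2$, determined which magnetic laws can be completed within this family, and matched the quartic Heisenberg--Euler terms. They also noted that causality survives averaging and, where it is strict, small perturbations. Related questions of rigidity are studied in \cite{Hid}. Both the self-dual family and the family of \cite{GFV} contain one free function, so the static laws and the birefringence cannot be chosen independently.

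In this paper we determine when all four functions that describe electrostatics, magnetostatics and wave propagation in purely electric or purely magnetic fields can be prescribed together (Theorem 2). We also show that any smooth convex weak-field Lagrangian, an arbitrary function of two variables, has an exact causal continuation with finite self-energies (Theorem 1 and Corollary 1). The same construction gives a causal replacement for (\ref{old}) for all $\beta>0$, $\gamma\ge0$, Eq.~(\ref{new}).

The paper is organized as follows. Section 2 contains the field equations and a new form of the causality conditions. The continuation to strong fields and the causal arcsin model are constructed in section 3. The field of point charges is obtained in section 4. In section 5 we study vacuum birefringence and solve the inverse problem. Self-energies are calculated in section 6, and section 7 is a conclusion.

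We use Heaviside units and set the speed of light and $\hbar$ equal to one. Subscripts on $\cL$ and $K$ that name a variable denote partial derivatives.

\section{Field equations and causality conditions}

By a \emph{model} we mean a function $\cL(S,P)$, even in $P$, on a convex open set containing the origin. It is required to be of class $C^2$, to be smooth away from the origin, and to have the Maxwell limit
\begin{equation}
\cL=S+\frac a2S^2+\frac c2P^2+o(R^2),\qquad R=\sqrt{S^2+P^2}.
\label{weak}
\end{equation}
The source-free field equations are
\[
\nabla\cdot\bD=\nabla\cdot\bB=0,\qquad
\partial_t\bD=\nabla\times\bH,\qquad \partial_t\bB=-\nabla\times\bE,
\]
\begin{equation}
\bD=\cL_S\bE+\cL_P\bB,\qquad \bH=\cL_S\bB-\cL_P\bE .
\label{const}
\end{equation}
Put $V=(R+S)/2$ and $U=(R-S)/2$. We write $E,B,D,H$ for the signed components of the fields in a frame where they are parallel. Then
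\[
S+iP=\tfrac12(E+iB)^2,\quad V=\tfrac12E^2,\quad U=\tfrac12B^2,\quad D=\cL_E,\quad H=-\cL_B .
\]
Away from the origin, $(E,B)$ are smooth local coordinates on the $(S,P)$ plane.

Let $Q$ be the Hessian of $\cL$ with respect to $(S,P)$. According to \cite{SPL}, \cite{RT1}, a model is \emph{causal} if and only if the inequalities
\begin{equation}
\cL_S>0,\qquad Q\ge0,\qquad
\Lambda\equiv\cL_S-2U\cL_{SS}-2V\cL_{PP}+2P\cL_{SP}>0
\label{caus}
\end{equation}
hold throughout its domain. By the chain rule $\Lambda=-\cL_{BB}$ (cf.\ \cite{RT2}). We say that (\ref{caus}) holds \emph{strictly} at a point if, in addition, $Q$ is positive definite there.

The conditions (\ref{caus}) can often be met just by cutting off the domain. To exclude this, we call a model \emph{complete} if, for every $\bB$, the map $\bE\mapsto\bD$ is a bijection from the allowed values of $\bE$ onto $\mathbb R^3$. The Hamiltonian density $\bE\cdot\bD-\cL$ is then defined for all $\bD$ and $\bB$. Our models will have the BI domain
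\[
\Omega_T=\{(S,P):\ 2V<T\},\qquad 0<T\le\infty .
\]

Consider a causal model on $\Omega_T$ and fix $\bB$. The allowed $\bE$ fill the ellipsoid $T\bE^2+(\bE\cdot\bB)^2<T^2+T\bB^2$, or all of $\mathbb R^3$ if $T=\infty$. Since $Q\ge0$, the matrix $\partial D_i/\partial E_j$ is not less than $\cL_S\delta_{ij}$. Hence $\bE\mapsto\bD$ is an injective local diffeomorphism, and it is onto if it is proper. For $T=\infty$, convexity gives $\cL\ge S$ and $\bE\cdot\bD\ge S-\cL|_{\bE=0}$, so the map is proper. For finite $T$, convexity and parity give $P\cL_P\ge0$, so that $\bE\cdot\bD\ge\cL_S\bE^2$. Thus, a causal model on $\Omega_T$ is complete if
\begin{equation}
T=\infty,\quad\mbox{or}\quad \cL_S\to\infty\ \mbox{at every boundary point of }\Omega_T .
\label{compl}
\end{equation}

\subsection{Causality in terms of $E$ and $H$}

Where $\cL_{BB}<0$, we can pass locally to the Legendre transform
\[
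K(E,H)=\cL+BH,\qquad dK=D\,dE+B\,dH .
\]
Potentials of this kind go back to Born and Infeld \cite{BI}; we use $K$ only for parallel fields. From (\ref{const}),
\begin{equation}
W\equiv EK_E+HK_H=(E^2+B^2)\cL_S .
\label{W}
\end{equation}
Let $(E,B)\ne0$ and $\cL_S>0$. The Hessian of $\cL$ in the variables $(E,B)$ is the quadratic form
\[
d^2\cL=A+Q(dS,dP),\qquad A=\cL_S(dE^2-dB^2)+2\cL_P\,dE\,dB .
\]
So $Q\ge0$ means $d^2\cL\ge A$. The Hessians of $\cL$ and $K$ are related by
\[
d^2K=\max_{dB}\,(d^2\cL+2\,dB\,dH),\qquad d^2\cL=\min_{dH}\,(d^2K-2\,dB\,dH).
\]
These two operations are inverse to each other and preserve inequalities between forms. The first one takes $A$ to
\[
N=\cL_S(u^2+v^2),\qquad u=dE,\quad v=(dH+\cL_P\,dE)/\cL_S .
\]
Therefore $Q\ge0$ is equivalent to $d^2K\ge N$. Using (\ref{const}) again, we find
\[
dK=\cL_S(Eu+Bv),\qquad E\,dH-H\,dE=\cL_S(Ev-Bu).
\]
The sum of the squares of these forms is $WN$. Hence (\ref{caus}) implies
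\begin{equation}
W>0,\qquad W\,d^2K\ \ge\ (dK)^2+(E\,dH-H\,dE)^2 .
\label{crit}
\end{equation}

Conversely, let $K$ obey (\ref{crit}). The two linear forms on the right have determinant $W$, so $d^2K$ is positive definite. Then $\cL=K-BH$ is defined locally and $\cL_{BB}=-1/K_{HH}<0$. Equation (\ref{W}) gives $\cL_S>0$, and the computation above gives $Q\ge0$. Thus, \emph{away from the origin, (\ref{crit}) is equivalent to (\ref{caus})}.

The criterion (\ref{crit}) has two useful properties. First, it is symmetric under $E\leftrightarrow H$. Second, it is preserved by the substitution
\begin{equation}
K\to\Phi(K),\qquad \Phi'\ge1,\quad\Phi''\ge0 .
\label{comp}
\end{equation}
Indeed, the left side becomes $\Phi'^2W\,d^2K+\Phi'\Phi''W(dK)^2$. On the right, $(dK)^2$ is multiplied by $\Phi'^2$ and the last term is unchanged.

\section{Construction of the model}

We call $K^0(E,H)$ a \emph{seed} if it is smooth and even in each variable on a convex open set, obeys (\ref{crit}) away from the origin, and has the Taylor expansion
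\begin{equation}
K^0=\frac{E^2+H^2}{2}+\frac a8(E^2-H^2)^2+\frac c2E^2H^2+\ldots
\label{seed}
\end{equation}
for some $a,c$. A seed is strictly convex. On a ray from the origin, with $s=\sqrt{E^2+H^2}$, the inequality (\ref{crit}) says that $s^{-1}\partial_sK^0$ does not decrease. Consequently,
\begin{equation}
W^0=s\,\partial_sK^0\ge E^2+H^2,\qquad K^0\ge\tfrac12(E^2+H^2).
\label{ray}
\end{equation}
Choose $\kappa>0$ such that the set $\{K^0\le\kappa\}$ is compact, and a smooth function $\Phi$ on $[0,\kappa)$ with
\begin{equation}
\Phi(0)=0,\quad\Phi'(0)=1,\quad\Phi''\ge0,\quad \lim_{t\to\kappa}\Phi'(t)=\infty .
\label{Phi}
\end{equation}
By (\ref{comp}), the function $K=\Phi(K^0)$ obeys (\ref{crit}) on the set $\{0<K^0<\kappa\}$.

Define $T$ by $K^0(\sqrt T,0)=\kappa$. For fixed $E$ with $E^2<T$, the values of $H$ with $K^0<\kappa$ form a bounded symmetric interval. At its ends $K^0_H\neq0$ and $\Phi'\to\infty$. Hence $K_H$ increases from $-\infty$ to $\infty$ on this interval, and
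\begin{equation}
\cL(E,B)=\min_H\big[\Phi(K^0(E,H))-BH\big]
\label{L}
\end{equation}
is a smooth function for $E^2<T$ and all $B$. It is even in each variable. It therefore defines a function of $(S,P)$ on $\Omega_T$ that is even in $P$, and is smooth and causal away from the origin.

Let us examine the origin. The function $K$ has the expansion (\ref{seed}) with $a$ and $c$ both increased by $\Phi''(0)$. The quartic term of $\cL(E,B)$ is that of $K$ with $H$ replaced by $B$. This gives (\ref{weak}) with a smooth remainder of sixth order in $z=E+iB$. Since $\partial/\partial(S+iP)=z^{-1}\partial/\partial z$, the derivatives of order $k\le3$ of the remainder with respect to $(S,P)$ are $O(R^{3-k})$. So $\cL$ is of class $C^2$, with locally Lipschitz second derivatives. At the origin $\cL_S=\Lambda=1$, and $Q\ge0$ by continuity.

Finally, on approaching a boundary point of $\Omega_T$, $B$ stays bounded while $K^0(E,H)\ge K^0(E,0)\to\kappa$. From (\ref{W}) and (\ref{ray}),
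\[
\cL_S\ge\Phi'(K^0)\,\frac{E^2}{E^2+B^2}\to\infty ,
\]
so (\ref{compl}) holds. We have proved the following.

\begin{theorem}
Let $K^0$ be a seed with $\{K^0\le\kappa\}$ compact, and let $\Phi$ obey (\ref{Phi}). Then (\ref{L}) is a complete causal model on $\Omega_T$, in which $E^2+H^2<2\kappa$.
\end{theorem}

For the Maxwell seed $K^0=(E^2+H^2)/2$ one recovers self-dual models of \cite{RT2}, with $\Phi$ as their Courant--Hilbert function. The new point is that any seed may be used.

In particular, let $\cL^0(S,P)=S+O(R^2)$ be smooth, even in $P$ and convex near the origin. The other two conditions in (\ref{caus}) hold near the origin automatically. The transform $K^0$ is therefore a seed on a small disc, and $\{K^0\le\kappa\}$ is compact for small $\kappa$. If we take $\Phi(t)=t$ for $t\le\kappa/2$, then $\cL=\cL^0$ near the origin. The self-energies are finite by Eq.~(\ref{hb}) below. Since convexity is part of (\ref{caus}), we arrive at

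\begin{corollary}
A smooth parity-invariant Lagrangian $S+O(R^2)$ coincides near the origin with a complete causal model if and only if it is convex near the origin. The model can be chosen so that all point dyons have finite energy.
\end{corollary}

This applies to any polynomial in $S$ and $P^2$ of the form (\ref{weak}) with $a,c>0$, for instance to the Heisenberg--Euler series truncated at any order. Thus, when $a,c>0$, classical causality at all field strengths puts no restriction on any finite set of higher coefficients.

\subsection{Causal arcsin-electrodynamics}

For $\gamma>0$ let $\psi(t)=\artanh(2\gamma t)/(2\gamma)$, and for $\gamma=0$ let $\psi(t)=t$. On the set $\gamma E^2<1$ consider the auxiliary Lagrangian
\[
S+\frac\gamma2P^2+[\psi(V)-V]=\psi(E^2/2)-\frac12(1-\gamma E^2)B^2 .
\]
The function $V(S,P)$ is convex and nondecreasing in $S$, and $\psi(t)-t$ is convex and nondecreasing for $t\ge0$. The left side therefore shows that $Q\ge0$ and $\cL_S\ge1$. The right side shows that $\Lambda=1-\gamma E^2>0$. So the transform $\psi(E^2/2)+H^2/[2(1-\gamma E^2)]$ obeys (\ref{crit}).

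Exchanging $E$ and $H$, we obtain a seed on the strip $\gamma H^2<1$ with $a=0$ and $c=\gamma$. All its sublevel sets are compact, because $\psi$ is unbounded. We choose $\kappa=1/\beta$ and $\Phi(t)=\beta^{-1}\arcsin\beta t$, which gives
\begin{equation}
\boxed{\ K(E,H)=\frac1\beta\arcsin\left[\frac\beta2\left(\frac{E^2}{1-\gamma H^2}+\frac{\artanh(\gamma H^2)}{\gamma}\right)\right].\ }
\label{new}
\end{equation}
By Theorem 1, \emph{$\cL=\min_H(K-BH)$ is a complete causal model for all $\beta>0$, $\gamma\ge0$}, with $T=2/\beta$. Since $\Phi''(0)=0$, its weak-field form is $S+\gamma P^2/2+O(R^3)$, the same as that of (\ref{old}).

\section{The field of point-like charges}

In a complete model, the static equations for a point dyon with charges $q_e,q_m$ are solved by the radial fields
\begin{equation}
D=\frac{q_e}{4\pi r^2},\qquad B=\frac{q_m}{4\pi r^2},
\label{dyon}
\end{equation}
which determine $E$ and $H$ for all $r>0$. In the models of Theorem 1, both $E$ and $H$ are bounded. In the model (\ref{new}) we have $E^2+H^2<2/\beta$ for all charges.

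If $B=0$, then $H=0$ and (\ref{new}) gives $\cL=\beta^{-1}\arcsin(\beta E^2/2)$. Thus, every electrostatic solution of (\ref{old}) is a solution of the new model. In particular, the field of an electric point charge is the one found in \cite{K},
\begin{equation}
D=\frac{E}{\sqrt{1-\beta^2E^4/4}},\qquad
E=\frac{\sqrt2\,D}{\big(1+\sqrt{1+\beta^2D^4}\,\big)^{1/2}} .
\label{Coul}
\end{equation}

Any causal model with this Coulomb law has $\cL_{SS}(S,0)=\beta^2S+O(S^3)$ for $S\ge0$, and $\cL_{SS}(S,0)\ge0$ for $S<0$. It cannot be three times differentiable at the origin. So the Lipschitz continuity of the second derivatives, which holds for (\ref{new}), is the best possible regularity.

Let us compare with the earlier constructions. Self-duality forces $a=c$, so the law (\ref{Coul}) is then possible only with $\gamma=0$. In the family of \cite{GFV} one has $c=1/T$, so the full law (\ref{Coul}) requires $\gamma=\beta/2$. Averages of these two models cover $0\le\gamma\le\beta/2$. In (\ref{new}) the ratio $\gamma/\beta$ is unrestricted.

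\section{Vacuum birefringence}

Put $f(S)=\cL(S,0)$ and $g(S)=\cL_{PP}(S,0)$. In a constant background that is purely electric or purely magnetic, linearization of (\ref{const}) gives
\[
\varepsilon_{ij}=f'\delta_{ij}+f''E_iE_j+gB_iB_j,\qquad
(\mu^{-1})_{ij}=f'\delta_{ij}-f''B_iB_j-gE_iE_j ,
\]
with no magnetoelectric terms. Consider a wave travelling perpendicular to the background, with its electric vector parallel or perpendicular to the background. Its indices of refraction are
\begin{align}
n_\parallel^2&=1+\frac{B^2g}{f'}, & n_\perp^{-2}&=1-\frac{B^2f''}{f'} & &(S=-B^2/2),\label{nB}\\
\nu_\parallel^2&=1+\frac{E^2f''}{f'}, & \nu_\perp^{-2}&=1-\frac{E^2g}{f'} & &(S=E^2/2).\label{nE}
\end{align}
We regard the $n$'s as functions of $B$, and the $\nu$'s as functions of $D=Ef'$. Note that
\begin{equation}
\frac{d\ln E}{d\ln D}=\nu_\parallel^{-2},\qquad \frac{d\ln H}{d\ln B}=n_\perp^{-2}.
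\label{stat}
\end{equation}
So $\nu_\parallel$ is equivalent to the Coulomb law, and $n_\perp$ to the magnetostatic law.

By (\ref{weak}), the Cotton--Mouton constant is
\[
k_{CM}=\lim_{B\to0}\frac{n_\parallel-n_\perp}{B^2}=\frac{c-a}{2}.
\]
For the model (\ref{new}) it equals $\gamma/2$, as in \cite{K}. The exact indices follow from $n_\parallel^2=K_{EE}B/H$ and $n_\perp^2=K_{HH}H/B$ at $E=0$. With $w=\gamma H^2$, $\psi=\psi(H^2/2)$ and $\Pi^2=1-\beta^2\psi^2$, we have $B=H/[(1-w^2)\Pi]$ and
\[
n_\parallel^2=\frac{1}{(1-w)(1-w^2)\Pi^2},\qquad
n_\perp^2=1+\frac{4w^2}{1-w^2}+\frac{\beta^2\psi H^2}{(1-w^2)\Pi^2}.
\]
Both exceed one for all $B\neq0$.

\subsection{Models with prescribed indices of refraction}

In any causal model the four indices are finite and not less than one. These are the restrictions at $P=0$ (cf.\ \cite{SU}). Moreover, the continuity of $f''$ and $g$ at $S=0$ gives
\begin{equation}
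\lim_{D\to0}\frac{\nu_\parallel^2-1}{D^2}=\lim_{B\to0}\frac{n_\perp^2-1}{B^2},\qquad
\lim_{D\to0}\frac{\nu_\perp^2-1}{D^2}=\lim_{B\to0}\frac{n_\parallel^2-1}{B^2},
\label{match}
\end{equation}
where the two common values are $a$ and $c$. One might expect causality at $P\ne0$ to impose further restrictions, since that is where many models fail \cite{RT1}. We now show that it does not.

Let four smooth functions of $D^2\in[0,\infty)$ or $B^2\in[0,\infty)$ be given as the indices. Suppose that they equal one at zero field, exceed one otherwise, and obey (\ref{match}) with limits $a,c\ge0$. The construction has five steps.

\medskip\noindent
{\it Step 1. The data on the axis $P=0$.} Following (\ref{stat}), define $f$ by $f(0)=0$ and
\[
f'(E^2/2)=\frac DE=\exp\int_0^D\big(1-\nu_\parallel^{-2}(t)\big)\frac{dt}{t},
\]
\[
f'(-B^2/2)=\exp\Big(-\int_0^B\big(1-n_\perp^{-2}(t)\big)\frac{dt}{t}\Big).
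\]
Here $E$ increases with $D$ to a limit $\sqrt T\le\infty$. If $T$ is finite, then $f'\to\infty$ as $S\to T/2$. Define $g$ by the remaining two formulas in (\ref{nB}), (\ref{nE}).

The function $f$ is smooth up to $S=0$ from either side. By (\ref{match}), $f$ is of class $C^2$ and $g$ is continuous on $(-\infty,T/2)$, with $f''(0)=a$ and $g(0)=c$. The assumptions on the indices give
\begin{equation}
\begin{gathered}
f',\,f'',\,g>0\quad(S\ne0),\\
f'+2Sf''>0\quad(S<0),\qquad f'-2Sg>0\quad(S>0).
\end{gathered}
\label{axis}
\end{equation}
These inequalities say exactly that (\ref{caus}) holds strictly at the points $(S,0)$, $S\ne0$, for a model with the data $f,g$.

\medskip\noindent
{\it Step 2. A model with the required $f$.} On $\Omega_T$ put
\begin{equation}
\cL^{(0)}=f(V)+f(-U).
\label{sep}
\end{equation}
This function is smooth away from the origin and equals $f(S)$ at $P=0$. It differs from $S+aS^2/2+aP^2/4$ by a function whose derivatives of order $k\le 2$ are $O(R^{3-k})$, so it is of class $C^2$. Away from the origin,
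\[
\cL^{(0)}_S=\frac{Vf'(V)+Uf'(-U)}{R}>0,\qquad \Lambda=f'(-U)-2Uf''(-U)>0,
\]
\[
Q=f''(V)\,dV^2+f''(-U)\,dU^2+\frac{f'(V)-f'(-U)}{2R^3}\,(P\,dS-S\,dP)^2 .
\]
Since $f'$ is strictly increasing, the last term is positive unless $(dS,dP)$ is proportional to $(S,P)$. For $(dS,dP)=(S,P)$, the first two terms give $f''(V)V^2+f''(-U)U^2>0$. Thus, $\cL^{(0)}$ is causal, strictly so away from the origin, and it obeys (\ref{compl}). It remains to correct $\cL_{PP}$ on the axis.

\medskip\noindent
{\it Step 3. Deformation in a thin layer.} The required correction need not be small, so the perturbation result of \cite{GFV} is not enough. We use a deformation in the spirit of Gromov's local flexibility (see \cite{BH}).

Given $0<\epsilon<1$, let $\theta(P)$ be a smooth even cutoff, equal to one for $|P|\le\epsilon/2$ and supported in $|P|<\epsilon$. Put
\[
\chi(P)=\theta(P)\,\eta\big(\sqrt{\eta^2+P^2}-\eta\big),\qquad\eta>0 .
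\]
Then $\chi(0)=\chi'(0)=0$, $\chi''(0)=1$, and $0<\chi''\le1$ for $|P|\le\epsilon/2$. As $\eta\to0$, the functions $\chi$ and $\chi'$ tend to zero uniformly, and so does $\chi''$ on $|P|\ge\epsilon/2$. For all sufficiently small $\eta$, therefore,
\begin{equation}
|\chi|\le\epsilon,\qquad|\chi'|\le\epsilon,\qquad-\epsilon\le\chi''\le1 .
\label{chi}
\end{equation}
Let $\Delta(S)$ be smooth, with compact support $J\subset(-\infty,T/2)$. The substitution
\begin{equation}
\cL\to\cL+\Delta(S)\chi(P)
\label{def}
\end{equation}
preserves $\cL(S,0)$ and adds $\Delta$ to $\cL_{PP}(S,0)$. It changes $\cL_{PP}$ by at most $|\Delta|$, and all other derivatives of order at most two by $O(\epsilon)$.

Suppose that (\ref{caus}) holds strictly on $J\times\{0\}$ both before and after $\Delta$ is added to $\cL_{PP}$. At a given point these inequalities define a convex set of values of the derivatives. They therefore also hold when $t\Delta$ is added, for $0\le t\le1$. The points and derivatives so obtained, for $S\in J$ and $0\le t\le1$, form a compact subset of the open set defined by the strict inequalities. By (\ref{chi}) and the continuity of the second derivatives of $\cL$, the corresponding data of the deformed Lagrangian on $J\times[-\epsilon,\epsilon]$ approach this compact set uniformly as $\epsilon\to0$.

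Thus, for small $\epsilon$, the deformed Lagrangian obeys (\ref{caus}) strictly on the rectangle $J\times[-\epsilon,\epsilon]\subset\Omega_T$. Outside the rectangle nothing changes.

\medskip\noindent
{\it Step 4. The origin.} We first change $\cL_{PP}(0,0)$ from $a/2$ to $c$. Nothing is needed if $a=c=0$. Otherwise, take $\Delta=(c-a/2)\rho(S)$, where $0\le\rho\le1$, $\rho=1$ for $|S|\le s_0$, and $\rho$ has small support.

If $a,c>0$, the hypothesis of Step 3 holds at $S=0$. It then holds on the whole support when the support is small enough.

If $a=0<c$, the argument of Step 3 still gives $\cL_S>0$ and $\Lambda>0$ on the whole rectangle, and $Q>0$ on its part with $|S|\ge s_0$. Fix $\epsilon$ accordingly. For $|S|\le s_0$ the added term is $c\chi(P)$, which is convex for $|P|\le\epsilon/2$. On the compact set $|S|\le s_0$, $\epsilon/2\le|P|\le\epsilon$, the Hessian of $\cL^{(0)}$ is positive definite, while $\chi''\to0$ as $\eta\to0$. So a small $\eta$ preserves causality, with strictness away from the origin.

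If $c=0<a$, we use the first case repeatedly, halving $\cL_{PP}(0,0)$ each time. The supports can be made to shrink to the origin, with the $j$th correction having $C^2$ norm $O(2^{-j})$. The series converges in $C^2$ and is locally finite away from the origin.

In every case we obtain a causal model $\cL^{(1)}$ that obeys (\ref{caus}) strictly away from the origin. It has the required $f$, and $g_1(S)=\cL^{(1)}_{PP}(S,0)$ satisfies $g_1(0)=c$.

\medskip\noindent
{\it Step 5. The rest of the axis.} Let $\{\rho_j\}$ be a smooth, locally finite partition of unity on $(-\infty,0)\cup(0,T/2)$ with compact supports. Apply (\ref{def}) successively with $\Delta_j=\rho_j(g-g_1)$. At every stage $\cL_{PP}(S,0)$ lies between $g_1(S)$ and $g(S)$, so Step 3 applies by (\ref{axis}). Choose $\epsilon_j\to0$ so fast that all derivatives of $\Delta_j\chi_j$ of order at most two, except $\partial_P^2$, are bounded by $2^{-j}$ in fixed units. Put
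\[
\cL=\cL^{(1)}+\sum_j\Delta_j(S)\chi_j(P).
\]
Away from the origin the sum is locally finite, so $\cL$ is smooth and obeys (\ref{caus}) strictly there. Further, $|\Delta_j\chi_j''|\le\rho_j|g-g_1|$. Since $g(0)=g_1(0)$, the series $\sum_j\rho_j|g-g_1|$ converges to the continuous function $|g-g_1|$ on all of $(-\infty,T/2)$. By Dini's theorem the convergence is locally uniform. Hence $\cL$ is of class $C^2$, and (\ref{caus}) holds at the origin too.

On the axis, $\cL=f$ and $\cL_{PP}=g$. The difference $\cL_S-\cL^{(0)}_S$ is bounded, so (\ref{compl}) still holds. This proves our main result.

\begin{theorem}
Let $\nu_\parallel,\nu_\perp$ be smooth functions of $D^2\in[0,\infty)$, and let $n_\parallel,n_\perp$ be smooth functions of $B^2\in[0,\infty)$. Suppose that all four equal one at zero field and exceed one otherwise. They are the indices of refraction of a complete causal model if and only if the two relations (\ref{match}) hold. The model can be taken on $\Omega_T$, where $\sqrt T$ is the supremum of the electrostatic field.
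\end{theorem}

For example, for $\gamma>0$ one may take
\begin{equation}
\nu_\parallel^4=1+\beta^2D^4,\quad n_\perp^4=1+\beta^2B^4,\quad
\nu_\perp^2=1+\gamma D^2,\quad n_\parallel^2=1+\gamma B^2 .
\label{ex}
\end{equation}
The resulting model has both the Coulomb law (\ref{Coul}) and the index $n_\parallel=\sqrt{1+\gamma B^2}$ of \cite{K} exactly, at all field strengths.

The condition that the indices exceed one cannot simply be relaxed to allow equality. Suppose that $n_\perp=1$ and $n_\parallel>1$ on an interval of positive $B$. Then $f''=0$ there, and
\[
\det Q=\big(\tfrac12gg''-g'^2\big)P^2+O(P^4).
\]
Causality requires $(1/g)''\le0$. So $B^2/(n_\parallel^2-1)$ must be a concave function of $B^2$ on that interval, which is an additional restriction.

\subsection{Analytic Lagrangians}

Suppose also that $a,c>0$ and that the functions $f,g$ of Step 1 are real-analytic on $(-\infty,T/2)$. The difference $f(S)+aP^2/4-\cL^{(0)}$ vanishes on the axis, and its derivatives up to second order vanish at the origin. Multiply it by $\zeta(R^2/\delta^2)$, where $\zeta$ is a smooth cutoff equal to one near zero. The product tends to zero in $C^2$ as $\delta\to0$. Adding it to $\cL^{(0)}$, with $\delta$ small, gives a model that is smooth and strictly causal everywhere.

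Now apply Step 5 with a partition of unity on the whole interval $(-\infty,T/2)$. We obtain a smooth, strictly causal Lagrangian, which by parity has the form
\[
\cL=f(S)+\tfrac12g(S)P^2+P^4Z(S,P),
\]
with $Z$ smooth on $\Omega_T$. By Whitney's theorem \cite{Wh}, a smooth function on an open set can be approximated by a real-analytic one, together with its derivatives up to order two, within any prescribed positive continuous error function. Approximate $Z$ in this way and take the part even in $P$. If the error function is small enough, the strict inequalities persist and $\cL_S$ changes by a bounded amount. Thus, \emph{for such data the model of Theorem 2 can be chosen real-analytic on all of $\Omega_T$}.

An example is the generalized BI Lagrangian $T-\sqrt{T^2-2TS-\xi^2P^2}$ of \cite{K2} with $0<\xi<1$, which is acausal \cite{RT1}. Its data $f=T-\sqrt{T^2-2TS}$ and $g=\xi^2f'/T$ obey (\ref{axis}). So there is an analytic complete causal model with exactly the same four indices.

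\section{Energy of point-like charges}

For a complete causal model on $\Omega_T$, the energy density of parallel fields and the energy of the dyon (\ref{dyon}) are
\[
h(D,B)=\sup_{E^2<T}\,[ED-\cL(E,B)],\qquad
M(q_e,q_m)=4\pi\int_0^\infty h\,r^2dr .
\]
In the models of Theorem 1 we have $h=\sup_{E,H}(ED+HB-K)$. By (\ref{ray}), with $q=\sqrt{D^2+B^2}$,
\begin{equation}
h\le\sup_{0\le s<\sqrt{2\kappa}}\big[sq-\Phi(s^2/2)\big]\le\min\big\{q^2/2,\ \sqrt{2\kappa}\,q\big\}.
\label{hb}
\end{equation}
Since $q\propto r^{-2}$, the energy $M$ is finite for all charges.

In general, $-\cL$ is convex in $B$, so $h$ is a supremum of convex functions of $(D,B)$. Hence $M$ is convex. It is also even in each charge and, by rescaling $r$, homogeneous of degree $3/2$. Put $M_e=M(q_e,0)$ and $M_m=M(0,q_m)$. For $0<t<1$, convexity gives $M\le t^{-1/2}M_e+(1-t)^{-1/2}M_m$. Minimizing over $t$, and using evenness for the lower bound, we find
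\begin{equation}
\max\{M_e,M_m\}\le M(q_e,q_m)\le\big(M_e^{2/3}+M_m^{2/3}\big)^{3/2}.
\label{Mb}
\end{equation}
We also have $h(D,0)=\int_0^DE\,dD$ and $h(0,B)=\int_0^BH\,dB$. Interchanging the order of integration gives the familiar formulas
\begin{equation}
M_e=\frac23\,q_e\int_0^\infty E\,dr,\qquad M_m=\frac23\,q_m\int_0^\infty H\,dr ,
\label{vir}
\end{equation}
where $E$ and $H$ are the fields of the pure electric and the pure magnetic charge.

By (\ref{stat}), both integrals converge if the lower limits of $\nu_\parallel^2$ and $n_\perp^2$ at infinite field exceed two. For power laws this is the threshold found in \cite{RT4}. By (\ref{Mb}), all dyons in the model of Theorem 2 then have finite energy, whatever the other two indices are. This covers the example (\ref{ex}).

For the model (\ref{new}), write $\int E\,dr=\int r\,dE$ and substitute $E=\sqrt{2/\beta}\,x$ in (\ref{Coul}). The integral reduces to $\int_0^1x^{-1/2}(1-x^4)^{1/4}dx$. Also, for this model the middle term of (\ref{hb}) equals $h(q,0)$. As a result,
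\begin{equation}
M(q_e,q_m)\le\frac{\Gamma(1/8)\,\Gamma(5/4)}{12\sqrt\pi\,\Gamma(11/8)}
\Big(\frac2\beta\Big)^{1/4}\big(q_e^2+q_m^2\big)^{3/4},
\label{M}
\end{equation}
with equality if $q_m=0$ or $\gamma=0$. For $q_m=0$ and $q_e^2=4\pi/137$, this is a closed form of the value $\beta^{1/4}M\approx0.07$ found numerically in \cite{K}.

\section{Conclusion}

We have shown that causality leaves the Coulomb law and the vacuum birefringence independent of each other. Four subluminal indices of refraction can be prescribed at all field strengths, subject only to the two relations (\ref{match}). We have also written the causality conditions in the form (\ref{crit}), which is preserved by the compositions (\ref{comp}). This gives every smooth convex weak-field Lagrangian a causal continuation with finite self-energies.

When the arcsine is applied to the potential $K(E,H)$ of a suitable seed, instead of to the Lagrangian, one obtains the model (\ref{new}). It keeps the electrostatics, the electric self-energy and the Cotton--Mouton constant of \cite{K}. Unlike (\ref{old}), it is causal, has a Hamiltonian for all $\bD$ and $\bB$, and admits monopoles and dyons of finite energy.

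The results are classical and assume parity invariance. They say nothing about a quantum ultraviolet completion. The Lagrangians of Theorem 2 are not unique and are not given in closed form. The inverse problem remains open when an index equals one at a nonzero field; we have shown that further restrictions can arise in that case.

\end{document}
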